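\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A perturbation theorem for the Riesz transform\\ on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the $L^p$ boundedness of the Riesz transform on $k$-forms, taken together with the holomorphic functional calculus, behaves when the metric and the topology of a complete manifold are changed on a compact set. We prove that it depends on the compact part only through the cohomology classes of the ends which extend across it, and we give necessary and sufficient conditions for it to survive when these classes change. No assumption on curvature, volume growth or Sobolev inequalities is made, and no endpoint is lost.
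\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n\geq2$, with finitely many components, and let $\Delta=d\delta+\delta d$ be its Hodge Laplacian. On functions, the Riesz transform $d\Delta^{-1/2}$ is bounded on $L^p$ for all $1<p<\infty$ if the Ricci curvature is non-negative, by a theorem of Bakry \cite{Ba}. Chen, Jiang, Li and Li \cite{CJLL} recently proved that it is always bounded for $1<p\leq2$. Above $2$, a change on a compact set can destroy boundedness: on $\R^n\#\R^n$, $n\geq3$, the range is exactly $1<p<n$ \cite{CD,CCH}. This leads to the following question.

\begin{Question}
Let $M$ and $M_0$ be isometric outside compact sets. If the Riesz transform of $M_0$ is bounded on $L^p$, when is that of $M$ bounded on $L^p$?
\end{Question}

For functions, it was answered for Euclidean and conical ends in \cite{CCH,GH}. The first general result is due to Carron \cite{Ca1}, and Devyver extended it as follows. Recall that $M$ is \emph{$p$-hyperbolic} if $\|f\|_{L^p(O)}\leq C_O\|df\|_p$ for all $f\in C_c^\infty(M)$ and all relatively compact open sets $O$.

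\begin{thm}[\cite{De}]\label{old}
Assume that $M$ and $M_0$ have Ricci curvature bounded below and Sobolev dimension $d_S>2$. Assume that the Riesz transform on functions is bounded on $L^p(M_0)$ for $p_0\leq p<p_1$, where $\frac{d_S}{d_S-1}<p_0\leq2$ and $p_1>\frac{d_S}{d_S-2}$. Then it is bounded on $L^p(M)$ for $p_0\leq p<\min(p_1,d_H)$, where $d_H$ is the supremum of the exponents of hyperbolicity. If $M$ has one end, it is bounded for $p_0\leq p<p_1$.
\end{thm}

What the proof uses is the $p$-hyperbolicity of every component of $M_0$, and $d_H$ has to be read in this way, as $\R^n\#\mathbb H^n$ shows. Since then, Jiang \cite{Ji} has obtained a gluing theorem under doubling, Gaussian bounds and a Poincar\'e inequality on the ends, and Hassell and Sikora \cite{HS} have treated product ends. He has studied gluing for the reverse inequality \cite{He1}, and has proved the conjecture of \cite{De} on manifolds with one end \cite{He2}. These results concern functions. On forms of positive degree, Guillarmou and Sher \cite{GS} computed the range of boundedness on asymptotically conic manifolds through a microlocal description of the resolvent; see also \cite{DK} for ALE manifolds. We know of no perturbation theorem for forms which does not prescribe the geometry at infinity.

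In this article we prove such a theorem, in every degree. Throughout, $0\leq k\leq n-1$, $2\leq p<\infty$ and $p'=p/(p-1)$. We put $S_\mu=\{\lambda\ne0:|\arg\lambda|<\mu\}$, and functions on $S_\mu$ are given the value $0$ at the origin.

\begin{defin}
$M$ satisfies $(R^k_p)$ if there are $\mu\in(0,\pi)$ and $C$ such that
\[
\|d\Delta^{-1/2}\psi(\Delta)u\|_q\leq C\|\psi\|_\infty\|u\|_q,\qquad q\in\{p,p'\},
\]
for all $k$-forms $u\in C_c^\infty$ and all bounded holomorphic functions $\psi$ on $S_\mu$.
\end{defin}

If $\Delta$ has a bounded $H^\infty$ calculus on $L^p$ $k$-forms, this just says that the Riesz transform on $k$-forms is bounded on $L^p$ and $L^{p'}$. The calculus always exists on functions \cite{Co}. Hence, by \cite{CJLL}, \emph{$(R^0_p)$ is equivalent to the boundedness of the usual Riesz transform on $L^p$}. We will use that $(R^k_p)$ holds for all $k$ and $p$ in two classical cases. The first is that of closed manifolds (\cite{Se}; see also \cite{Ar}). The second is that of doubling manifolds whose heat kernels on forms have Gaussian upper bounds (\cite{Si} for the Riesz transform, \cite{DR} for the calculus), such as $\R^m\times F$ with $F$ closed. For manifolds with non-negative Weitzenb\"ock curvature, see \cite{Ba,NV}.

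Let now $K\subset M$ and $K_0\subset M_0$ be compact domains with smooth boundary $\Sigma$, such that $\Omega=M\setminus K$ is identified with $M_0\setminus K_0$ by an isometry which extends to a neighbourhood of $\Sigma$. We set
\[
H=H^k(\Sigma;\R),\qquad L=\operatorname{im}\big(H^k(K)\to H\big),\qquad L_0=\operatorname{im}\big(H^k(K_0)\to H\big).
\]
In degree $0$, the space $L$ records which ends are joined through $K$. The role of $p$-hyperbolicity is played by the following spaces, which depend only on $\Omega$. The \emph{flux} of a coclosed $(k+1)$-form $\beta$ on $\Omega$ is the element $\theta\mapsto\int\la\theta,\iota_\nu\beta\ra$ of $H^*$, the integral being over a hypersurface parallel to $\Sigma$ with outer normal $\nu$.

\begin{defin}
For $1<q<\infty$, let $W_q\subset H$ be the space of classes of smooth closed $k$-forms in $L^q\cap L^2(\Omega)$. Let $A_q\subset H^*$ be the space of fluxes of smooth coclosed $(k+1)$-forms in $L^q\cap L^2(\Omega)$. We put $Z_q=A_{q'}^\perp\subset H$, and we say that $\Omega$ is \emph{non-parabolic in degree $k$} if $W_2=Z_2$.
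\end{defin}

One always has $W_q\subset Z_q$. Our main result says that $(R^k_p)$ depends on $K$ only through the images of $L\cap Z_q$ in $Z_q/W_q$.

\begin{thm}\label{main}
Assume that, for $q=p$ and for $q=p'$,
\begin{equation}\label{cond}
L_0\cap Z_q\subset L+W_q\qquad\text{and}\qquad L\cap Z_q\subset L_0+W_q .
\end{equation}
Then $M$ satisfies $(R^k_p)$ if and only if $M_0$ does. In particular, if $L=L_0$, the two manifolds satisfy $(R^k_p)$ for exactly the same exponents.
\end{thm}

In the non-parabolic case, this gives a cohomological characterization. Let $\Pi$ and $\Pi'$ be the orthogonal projectors onto the closures of $\delta C_c^\infty$ in $L^2\Lambda^k(M)$ and of $dC_c^\infty$ in $L^2\Lambda^{k+1}(M)$.

\begin{thm}\label{nonpar}
Assume that $M_0$ satisfies $(R^k_p)$ and that $\Omega$ is non-parabolic in degree $k$. Assume also that one of $L,L_0$ contains the other, or that $W_2=W_p$ and $A_2=A_p$. The following are equivalent:
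\begin{enumerate}
\item $M$ satisfies $(R^k_p)$;
\item $\Pi$ and $\Pi'$ are bounded on $L^p$;
\item one has
\begin{equation}\label{star}
L\cap W_2\subset W_p\cap W_{p'}\qquad\text{and}\qquad L^\perp\cap A_2\subset A_p\cap A_{p'}.
\end{equation}
\end{enumerate}
\end{thm}

There is also a criterion with no assumption on $\Omega$. In Subsection \ref{general} we attach to $(L,L_0)$ an explicit space $\mathcal V$ of compactly supported forms on $M_0$, of dimension $\dim(L+L_0)-\dim(L\cap L_0)$. Let $\iota:\mathcal V\to L^2$ be the inclusion, and let $D_0(u,w)=(\delta w,du)$ on $\Lambda^k\oplus\Lambda^{k+1}$ over $M_0$. For $z\notin\R$, put $R_0(z)=(1+zD_0)^{-1}$ and consider the finite rank operator
\[
\Theta(z)=R_0(z)\,\iota\,\big(\iota^*R_0(z)\iota\big)^{-1}\iota^*R_0(z).
\]

\begin{thm}\label{crit}
Assume that $M_0$ satisfies $(R^k_p)$. Then $M$ satisfies $(R^k_p)$ if and only if there are $\varepsilon>0$ and $C$ such that, for all $f,g\in C_c^\infty$ and all $\omega=\pm ie^{i\varphi}$ with $|\varphi|\leq\varepsilon$,
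\begin{equation}\label{theta}
\int_1^\infty\Big|\frac{d}{dt}\la\Theta(t\omega)f,g\ra\Big|\,dt\leq C\|f\|_p\|g\|_{p'} .
\end{equation}
\end{thm}

Some comments are in order.

\begin{rem}
\begin{enumerate}
\item No criterion in terms of $L,L_0,W_q,A_q$ alone can cover the parabolic case. Take $k=0$, and form the connected sum either of two planes or of two capped half-cylinders. These spaces are the same in both cases, with $W_q=A_q=0$. Yet for $p>2$, $(R^0_p)$ fails in the first case \cite{CD} and holds in the second (Corollary \ref{cyl}). So \eqref{cond} is not necessary in general, and non-parabolicity cannot be dropped from Theorem \ref{nonpar}.
\item For $1\leq k\leq n-2$, both the hypothesis and the conclusion involve the functional calculus and the two exponents $p,p'$. We do not know whether the bare boundedness of $d\Delta^{-1/2}$ at a single exponent is stable in these degrees.
\item As in \cite{Ca1,De}, we glue a model at infinity to a compact model. The difference is that our gluing maps commute with $d$, and that we estimate the variation of the resolvent, not its size. Lemma \ref{char} is a form of the weak quadratic estimates of \cite{CDMY}. That nuclear perturbations respect the $H^\infty$ calculus is an idea found in \cite{AB,Ka}. The space $A_q$ is modelled on the description of hyperbolicity by flows \cite{GT}, and our non-parabolicity is a cohomological analogue of Carron's non-parabolicity at infinity \cite{Ca2}.
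\end{enumerate}
\end{rem}

We now turn to the consequences. The first is that the obstruction seen on $\R^n\#\R^n$ occurs only in the extreme degrees.

\begin{cor}\label{sum}
Let $1\leq k\leq n-2$. A finite connected sum of complete $n$-manifolds satisfies $(R^k_p)$ if and only if every summand does.
\end{cor}

In degree $0$ we recover Theorem \ref{old}. The curvature bound and the condition on $p_1$ disappear, the endpoint is included, and the Sobolev inequality is not needed when $M$ is connected. The range $p\leq2$ is covered by \cite{CJLL}.

\begin{cor}\label{scalar}
Let $p>2$, and let $M$ and $M_0$ have no compact component. If the Riesz transform on functions is bounded on $L^p(M_0)$, then it is bounded on $L^p(M)$ in each of the following cases:
\begin{enumerate}
\item $M$ and $M_0$ are connected;
\item every component of $M_0$ is $p$-hyperbolic, and either $M$ is connected or all the ends are non-parabolic (as happens under a Sobolev inequality).
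\end{enumerate}
\end{cor}

For product ends, the range is determined by the topology. Let $\sigma$ be the volume form of $S^{m-1}$.

\begin{cor}\label{prod}
Let $M$ be isometric outside a compact set to $\R^m\times F$, where $m\geq3$ and $F$ is closed, possibly disconnected. Then $(R^k_p)$ holds for $2\leq p<m$. For any $p\geq m$, it holds if and only if
\[
H^k(S^{m-1}\times F)=L\oplus\big(\sigma\wedge H^{k-m+1}(F)\big).
\]
\end{cor}

For instance, give $\R^2\times S^{m-1}$ a metric isometric to $\R^m\times S^1$ at infinity. This manifold has one end and satisfies $(R^0_p)$ for all $p$, but it satisfies $(R^1_p)$ only for $p<m$. Thus the second assertion of Theorem \ref{old} is false on forms, and the condition $L=L_0$ is what replaces ``one end''. Our last corollary is an application of Theorem \ref{crit}.

\begin{cor}\label{cyl}
A manifold isometric outside a compact set to $[0,\infty)\times F$, with $F$ closed, satisfies $(R^k_p)$ for all $k$ and $p$.
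\end{cor}

Section 2 deals with the spaces $W_q$ and $A_q$, and proves that \eqref{star} is necessary. Section 3 contains the proofs of the three theorems and of their corollaries.

\section{About hyperbolicity in degree $k$}

We fix a collar $(-2,1)\times\Sigma$, with coordinate $r$, which is common to $M$ and $M_0$. We arrange that $\{r\leq0\}$ lies in $K$ and in $K_0$, that $N=(0,1)\times\Sigma$ lies in $\Omega$, and that $K\cup N$ is relatively compact. A class $\theta\in H$ is identified with the pull-back to the collar of its harmonic representative on $\Sigma$.

We also fix smooth functions $\chi,\eta\geq0$ with $\chi^2+\eta^2=1$, such that $\chi=0$ on $K\cup\{r\leq1/3\}$ and $\eta=0$ outside $K\cup\{r<2/3\}$. We put
\[
\alpha_\theta=d\chi\wedge\theta .
\]
By Stokes' formula, the flux of $\beta$ is $\theta\mapsto\la\alpha_\theta,\beta\ra$.

Let $\chi_j$ be compactly supported cut-offs with $\chi_j\to1$ and $\|d\chi_j\|_\infty\to0$. If $w$ is closed, $\beta$ is coclosed, and both are in $L^2(\Omega)$, then $\la d(\chi\chi_jw),\beta\ra=0$ gives $\la d\chi\wedge w,\beta\ra=0$ in the limit. Hence $W_q\subset W_2\subset A_2^\perp\subset Z_q$.

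A \emph{cycle} representing $\xi\in H^*$ is a smooth coclosed $k$-form $\ell$, compactly supported in the collar, such that $\la\theta,\ell\ra=\xi(\theta)$ for all $\theta\in H$. We use Poincar\'e duality, with twisted coefficients if there is no orientation, in two ways. First, every $\xi$ is represented by a cycle in any subcollar. Secondly, on any manifold $O$, a form in $C_c^\infty(O)$ which is orthogonal to all closed forms on $O$ belongs to $\delta C_c^\infty(O)$.

\begin{lem}\label{prim}
Let $\theta\in H$, and let $\ell$ be a cycle in $N$ representing $\xi$.
\begin{enumerate}
\item If $\theta\in L$, then $\alpha_\theta=d\gamma$ with $\gamma\in C_c^\infty(K\cup N)$. If $\theta\in W_q$, then $\alpha_\theta=d\gamma$ with $\gamma\in L^q\cap L^2$ smooth and supported in $\Omega$.
\item If $\xi\in L^\perp$, then $\ell=\delta\beta$ with $\beta\in C_c^\infty(K\cup N)$. If $\xi\in A_q$, then $\ell=\delta\beta$ with $\beta\in L^q\cap L^2$ smooth and supported in $\Omega$.
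\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ be a closed form of class $\theta$, defined on $K\cup N$ in the first case and lying in $L^q\cap L^2(\Omega)$ in the second. Write $w=\theta+d\phi$ on $N$. We take $\gamma=(\chi-1)w+d\chi\wedge\phi$ in the first case and $\gamma=\chi w+d\chi\wedge\phi$ in the second.

(2) The first assertion is Poincar\'e duality on $K\cup N$. If $\beta_1\in L^q\cap L^2(\Omega)$ is coclosed with flux $\xi$, then $\delta(\chi\beta_1)$ is a cycle representing $-\xi$. Hence $\ell+\delta(\chi\beta_1)=\delta\beta_2$ with $\beta_2\in C_c^\infty(N)$, and we take $\beta=\beta_2-\chi\beta_1$.
\end{proof}

The link with the Riesz transform is the following.

\begin{prop}\label{nec}
If $M$ satisfies $(R^k_p)$, then $\Pi$ and $\Pi'$ are bounded on $L^p$. If $\Pi$ and $\Pi'$ are bounded on $L^p$, then \eqref{star} holds.
\end{prop}

\begin{proof}
With $\mathcal R=d\Delta^{-1/2}$ on $k$-forms, we have $\Pi=\mathcal R^*\mathcal R$ and $\Pi'=\mathcal R\mathcal R^*$. This proves the first assertion. For the second, note that the projectors are also bounded on $L^{p'}$, being self-adjoint.

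Let $\xi$ vanish on $L\cap W_p\cap W_{p'}$, and let $\ell$ be a cycle in $N$ representing it. The form $h=(1-\Pi)\ell$ is closed and coclosed, hence smooth, and it lies in $L^p\cap L^{p'}$. Its class belongs to $L\cap W_p\cap W_{p'}$, so $\|h\|_2^2=\la h,\ell\ra=0$. Thus $\ell$ is orthogonal to all closed $L^2$ forms. If $\theta\in L\cap W_2$, the difference of the two primitives in Lemma \ref{prim}(1) is a closed $L^2$ form on $M$. Its class is $\pm\theta$, as one sees near $r=1$. So $\xi(\theta)=0$, which proves the first inclusion.

Let now $\theta$ be annihilated by $L^\perp\cap A_p\cap A_{p'}$. The form $h=(1-\Pi')\alpha_\theta$ is closed, coclosed and in $L^p\cap L^{p'}$, and its flux vanishes on $L$ by Lemma \ref{prim}(1). So $\|h\|_2^2=\la\alpha_\theta,h\ra=0$, and $\alpha_\theta$ is orthogonal to all coclosed $L^2$ forms. If $\xi\in L^\perp\cap A_2$, the difference of the two forms in Lemma \ref{prim}(2) is a coclosed $L^2$ form on $M$ of flux $\pm\xi$. So $\xi(\theta)=0$, which proves the second inclusion.
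\end{proof}

\section{Proof of the main results}

In Subsection 3.1 we translate $(R^k_p)$ into a bound on the variation of a resolvent. In Subsection 3.2 we show that such a bound is carried by suitable chain maps. In Subsection 3.3 we construct these maps and prove Theorems \ref{main} and \ref{nonpar}. Theorem \ref{crit} is proved in Subsection 3.4, and the corollaries in Subsection 3.5.

\subsection{Definitions and notations}

By completeness, $C_c^\infty$ is a core for the maximal realizations of $d$ and $\delta$ in $L^2$. For the sake of Theorem \ref{crit}, we allow small modifications of $d$.

An operator $T=d+E$ from $k$-forms to $(k+1)$-forms on $M$ is \emph{admissible} if $E$ has finite rank and a smooth kernel compactly supported in the interior of $K\times K$, and if $Td=0$ and $dT=0$. Given a subspace $\mathcal L\subset H$, we say that $T$ is \emph{of type $\mathcal L$} if
\begin{itemize}
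\item $\alpha_\theta\in TC_c^\infty$ for every $\theta\in\mathcal L$;
\item every cycle in $N$ representing an element of $\mathcal L^\perp$ lies in $T^*C_c^\infty$.
\end{itemize}
By Lemma \ref{prim}, $d$ is of type $L$ on $M$ and of type $L_0$ on $M_0$.

To $T$ we associate the self-adjoint operator $D(u,w)=(T^*w,Tu)$ on $L^2(\Lambda^k\oplus\Lambda^{k+1})$, and $R(z)=(1+zD)^{-1}$. We say that $D$ satisfies $(H_p)$ if, for some $\mu<\pi$ and all bounded holomorphic $\psi$ on $S_\mu$,
\[
\|\sgn(D)\psi(D^2)\|_{p\to p}\leq C\|\psi\|_\infty ,
\]
where $\sgn0=0$. For $T=d$, the two non-zero blocks of this operator are $d\Delta^{-1/2}\psi(\Delta)$ and the adjoint of an operator of the same form. So in this case $(H_p)$ is exactly $(R^k_p)$.

Let $\Gamma_\varepsilon=\{\pm ite^{i\varphi}:t>0,\ |\varphi|\leq\varepsilon\}$. For a function $y$ from $\Gamma_\varepsilon$ to a normed space $Y$, we put
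\[
\|y\|_{BV(Y)}=\sup\Big(\|y(t_0\omega)\|+\sum_{j=1}^m\|y(t_j\omega)-y(t_{j-1}\omega)\|\Big),
\]
the supremum being over the unit vectors $\omega\in\Gamma_\varepsilon$ and all $0<t_0<\dots<t_m$. A family of operators $A(z)$ is \emph{weakly BV on $L^s$} if, for some $\varepsilon>0$,
\[
\|\la A(\cdot)f,g\ra\|_{BV}\leq C\|f\|_s\|g\|_{s'} .
\]
It is \emph{strongly BV from $Y_1$ to $Y_2$} if $\|A(\cdot)f\|_{BV(Y_2)}\leq C\|f\|_{Y_1}$. Such estimates are proved for forms which are also in $L^2$, and extended by density.

\begin{lem}\label{product}
Let $\mathcal B(z):Y_1\times Y_2\to Y_3$ be bilinear or sesquilinear maps such that $\|\mathcal B(\cdot)(y_1,y_2)\|_{BV}\leq C\|y_1\|\|y_2\|$ for constant vectors $y_1,y_2$. Then, for functions $y_1(z)$ and $y_2(z)$,
\[
\|\mathcal B(\cdot)(y_1(\cdot),y_2(\cdot))\|_{BV}\leq C\|y_1\|_{BV}\|y_2\|_{BV}.
\]
In particular, a composition of strongly BV families is strongly BV.
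\end{lem}

\begin{proof}
Fix $\omega$ and $t_0<\dots<t_m$. Write $y_1(t_j\omega)=\sum_{i\leq j}a_i$ and $y_2(t_j\omega)=\sum_{l\leq j}b_l$, so that $\sum\|a_i\|\leq\|y_1\|_{BV}$ and $\sum\|b_l\|\leq\|y_2\|_{BV}$. The sequence to be estimated is the sum over $i,l$ of the sequences $j\mapsto\mathbf 1_{j\geq\max(i,l)}\mathcal B(t_j\omega)(a_i,b_l)$. Each of these contributes at most $C\|a_i\|\|b_l\|$.
\end{proof}

Suppose that $(H_p)$ holds. Then $\sgn D$, $\psi(D^2)$ and the projector $1-(\sgn D)^2$ onto $\ker D$ are bounded on $L^p$. Every holomorphic function $\phi$ on $\tilde S=\{\lambda:\lambda^2\in S_\mu\}$ can be written $\psi_1(\lambda^2)+\sgn(\operatorname{Re}\lambda)\psi_2(\lambda^2)$. By duality and interpolation we get, whatever value is given to $\phi(0)$,
\begin{equation}\label{calc}
\|\phi(D)\|_{s\to s}\leq C\big(\sup_{\tilde S}|\phi|+|\phi(0)|\big),\qquad p'\leq s\leq p .
\end{equation}

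\begin{lem}\label{char}
$D$ satisfies $(H_p)$ if and only if $R(z)$ is weakly BV on $L^p$. In that case, $R(z)$ is weakly BV on $L^s$ for $p'\leq s\leq p$. It is always weakly BV on $L^2$.
\end{lem}

\begin{proof}
Assume $(H_p)$ and let $\varepsilon<(\pi-\mu)/2$. For $z\in\Gamma_\varepsilon$ and $\lambda\in\tilde S$ we have $|1+z\lambda|\geq c(1+|z\lambda|)$. So $\rho_t(\lambda)=(1+t\omega\lambda)^{-1}$ has uniformly bounded variation in $t$. We conclude by applying \eqref{calc} to $\phi=c_0\rho_{t_0}+\sum c_j(\rho_{t_j}-\rho_{t_{j-1}})$, with arbitrary $|c_j|\leq1$. On $L^2$, the spectral theorem replaces \eqref{calc}.

Conversely, let $R$ be weakly BV on $L^p$, with $\varepsilon$ small, and let $\|f\|_p=\|g\|_{p'}=1$. Put $a(w)=\la(1+wD^2)^{-1}f,g\ra$. Since $R(z)+R(-z)=2(1-z^2D^2)^{-1}$, the function $a$ is bounded and has uniformly bounded variation on the rays $|\arg w|\leq2\varepsilon$. Put $a_\pm(t)=a(t^{-1}e^{\pm2i\varepsilon})$. Integrating $a'$ along arcs and using Fubini's theorem, we get
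\[
\int_0^\infty|a_+-a_-|\,\frac{dt}t\leq C .
\]
Let $\nu=\pi-2\varepsilon<\mu<\pi$. Let $\psi$ be bounded and holomorphic on $S_\mu$, with power decay at $0$ and $\infty$, and put $\psi_\pm(t)=\psi(te^{\pm i\nu})$. Cauchy's formula gives
\[
2\pi i\,\la\psi(D^2)f,g\ra=\int_0^\infty\psi_-(a_--a_+)\frac{dt}t+\int_0^\infty(\psi_--\psi_+)a_+\frac{dt}t .
\]
The first integral is at most $C\|\psi\|_\infty$. So is the second, by an integration by parts, because Cauchy's theorem gives $|\int_{t_1}^{t_2}(\psi_--\psi_+)\frac{dt}t|\leq4\pi\|\psi\|_\infty$. A general $\psi$ is reached through $\psi(\lambda)\lambda^{1/j}(1+\lambda)^{-2/j}$, $j\to\infty$. Hence $\|\psi(D^2)\|_{p\to p}\leq C\|\psi\|_\infty$.

Finally, $R(-it)-R(it)=2itD(1+t^2D^2)^{-1}$, and the spectral theorem gives, weakly in $L^2$,
\[
\int_0^\infty t^{i}\,\frac d{dt}\Big(\frac{tD}{1+t^2D^2}\Big)dt=\frac{-i\pi}{2\cosh(\pi/2)}\,\sgn(D)|D|^{-i}.
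\]
The left side is bounded on $L^p$ by hypothesis, and $|D|^i$ is bounded by the previous step. So $\sgn D$ is bounded, and $(H_p)$ follows.
\end{proof}

\subsection{About the parametrix}

Let $T$ and $T_0$ be admissible operators on $M$ and $M_0$. Let $\hat M$ be a closed manifold containing $K\cup N$ isometrically, obtained by doubling a larger domain. Our model is
\[
M'=M_0\sqcup\hat M,\qquad T'=T_0\oplus d,
\]
with associated operators $D'$ and $R'(z)$. If the operator $D_0$ associated with $T_0$ satisfies $(H_p)$, then so does $D'$. We define $U(u,\hat u)=\chi u+\eta\hat u$, from forms on $M'$ to forms on $M$. Then $UU^*=1$.

An operator between forms on two of our manifolds is called \emph{local} if it is a finite sum of pseudo-differential operators of order $-1$, each with a kernel compactly supported in a region common to both manifolds. It is \emph{$q$-small} if it is the sum of a local operator and of finitely many operators $\la\cdot,y\ra x$, with $x\in L^q\cap L^2$ and $y\in L^{q'}\cap L^2$. The adjoint of a $q$-small operator is $q'$-small.

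The next lemma is the key estimate: a local operator turns weak variation into strong variation.

\begin{lem}\label{local}
Assume that $D'$ satisfies $(H_p)$, and let $b$ be a local operator from $M'$ to $M$. If $p'\leq s\leq s_+\leq p$ and $\frac1s-\frac1{s_+}\leq\frac1{2n}$, then $bR'(z)$ is strongly BV from $L^s$ to $L^{s_+}$.
\end{lem}

\begin{proof}
The operator $b$ maps $L^s$ to $W^{1,s}$ forms supported in a fixed compact set. So $bR'(z)$ is uniformly bounded from $L^s$ to $L^{s_+}$. With $z=t\omega$ and $Q_t=t\partial_tR'(t\omega)=-zD'R'(z)^2$, it remains to show that
\[
\int_0^\infty\|bQ_tf\|_{s_+}\frac{dt}t\leq C\|f\|_s .
\]

Let $t\leq1$. The operator $bD'$ has order $0$, so $\|bQ_tf\|_s\leq Ct\|f\|_s$. Also $\|bQ_tf\|_{W^{1,s}}\leq C\|f\|_s$. The Gagliardo--Nirenberg inequality gives $\|bQ_tf\|_{s_+}\leq Ct^{1/2}\|f\|_s$, which is enough.

For $t\geq1$, put $\Phi=(\sgn D')^2(1+D'^2)^{-n-1}$. By \eqref{calc}, $\|(1-\Phi)Q_t\|_{s\to s}\leq C/t$, so only $b\Phi Q_t$ matters. For $0\leq j\leq2n+2$, the form $u_j=D'^j\Phi f$ satisfies $\|u_j\|_s\leq C\|f\|_s$ and lies in the closure of the range of $D'$. Since $T'd=0$ and $dT'=0$, its component of degree $k$ is coclosed and its component of degree $k+1$ is closed. Hence, for $j<2n+2$, $(d+\delta)u_j$ equals $u_{j+1}$ up to a smooth term coming from $E$, all of whose derivatives are controlled by $\|u_j\|_s$.

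By ellipticity of $d+\delta$ and descending induction on $j$, $\Phi$ maps $L^s$ continuously to $W^{2n+2,s}_{loc}$. So $b\Phi$ maps $L^s$ continuously to $C^{n+1}$ forms supported in a fixed compact set. Using a partition of unity and Fourier series in charts, we can therefore write
\[
b\Phi=\sum_j\la\cdot,y_j\ra x_j,\qquad\sum_j\|x_j\|_{s_+}\|y_j\|_{s'}<\infty .
\]
By Lemma \ref{char},
\[
\int_1^\infty\|b\Phi Q_tf\|_{s_+}\frac{dt}t\leq\sum_j\|x_j\|_{s_+}\int_0^\infty|\la Q_tf,y_j\ra|\frac{dt}t\leq C\|f\|_s .\qedhere
\]
\end{proof}

A \emph{chain map} $J:T'\to T$ is a pair $J=(J_k,J_{k+1})$ of $L^2$-bounded operators such that $J_{k+1}T'\subset TJ_k$. It is enough to check this on $C_c^\infty$.

\begin{prop}\label{transfer}
Assume that for each $q\in\{p,p'\}$ there are chain maps $J:T'\to T$ and $I:T\to T'$ such that $J-U$ and $I^*-U$ are $q$-small. If $D'$ satisfies $(H_p)$, then so does $D$.
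\end{prop}

\begin{proof}
Fix $q$, and put $\mathcal J=J_k\oplus I_{k+1}^*$ and $\mathcal K=I_k^*\oplus J_{k+1}$. Both differ from $U$ by $q$-small operators. Taking adjoints in $I_{k+1}T\subset T'I_k$ gives $I_k^*T'^*\subset T^*I_{k+1}^*$. Therefore
\[
D\mathcal J=\mathcal KD'\quad\text{on the domain of }D'.
\]
It follows that $(1+zD)\mathcal JR'U^*=\mathcal KU^*-(\mathcal K-\mathcal J)R'U^*$. Since $UU^*=1$, we obtain, on $L^2$,
\begin{equation}\label{par}
R=P_q+RB_q,\qquad P_q=\mathcal JR'U^*,\qquad B_q=(U-\mathcal K)U^*+(\mathcal K-\mathcal J)R'U^* .
\end{equation}

As $\mathcal J$ is bounded on $L^q$, the parametrix $P_q$ is weakly BV on $L^q$. We treat the local part of $B_q$ by Lemma \ref{local}, remembering that its values have a fixed compact support. Its rank one terms are $\la R'U^*\cdot,y\ra x$ or constant in $z$, and we treat them by Lemma \ref{char}. This gives the following.
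\begin{itemize}
\item $B_p$ is strongly BV from $L^p$ to $L^2$.
\item For $p'\leq s\leq2$, $B_{p'}$ is strongly BV from $L^s$ to $L^{p'}\cap L^{s_+}$, where $\frac1{s_+}=\max(\frac12,\frac1s-\frac1{2n})$. Here we use that $x\in L^{p'}\cap L^2$ and $y\in L^p\cap L^2\subset L^{s'}$.
\end{itemize}
By Lemma \ref{product}, each power of $B_{p'}$ is strongly BV from $L^{p'}$ to $L^{p'}$, and $B_{p'}^n$ is strongly BV from $L^{p'}$ to $L^{p'}\cap L^2$.

Let $f,g\in C_c^\infty$ and $u(z)=B_{p'}(z)^nf$. We apply \eqref{par} $n$ times with $q=p'$, and then once with $q=p$ to $R(z)^*=R(\bar z)$:
\[
\la R(z)f,g\ra=\sum_{j<n}\la P_{p'}(z)B_{p'}(z)^jf,g\ra+\la u(z),P_p(\bar z)g\ra+\la R(z)u(z),B_p(\bar z)g\ra .
\]
By Lemma \ref{product}, every term has $BV$ norm at most $C\|f\|_{p'}\|g\|_p$. For the last one, we only use that $R$ is weakly BV on $L^2$. So $R$ is weakly BV on $L^{p'}$, hence on $L^p$ by duality, and Lemma \ref{char} concludes the proof.
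\end{proof}

\subsection{The cohomological case}

We first build two homotopy operators. Let $G$ be a parametrix of $\Delta$ on $M$ whose kernel is supported very near the diagonal, and let $h_0=\delta G$. Then $h_0$ has order $-1$. The operator $S=1-dh_0-h_0d$ is smoothing, because $dG-Gd$ is, and it commutes with $d$.

On $N'=[\frac14,\frac34]\times\Sigma$, let $\mathcal Pu$ be the pull-back of the harmonic part of $u|_{r=1/2}$. Integration in $r$ and the Hodge decomposition of $\Sigma$ give a continuous operator $h_1$ on smooth forms on $N'$ such that $dh_1+h_1d=1-\mathcal P$. Put $h=h_0+h_1S$. For a $k$-form $u$,
\begin{equation}\label{homot}
u=dhu+hdu+\mathcal PSu\qquad\text{on }N',
\end{equation}
and this only involves the values of $u$ on a compact subset of $N$.

For $\xi\in H^*$, write $\xi(\mathcal PSu)=\la u,\ell_\xi\ra$ with $\ell_\xi\in C_c^\infty(N)$. The form $\ell_\xi$ is coclosed, since $\mathcal PSd=\mathcal PdS=0$. Applying \eqref{homot} to $u=\theta$ shows that $\ell_\xi$ represents $\xi$.

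\begin{lem}\label{maps}
Let $T$ on $M$ and $T_0$ on $M_0$ be admissible, of types $\mathcal L$ and $\mathcal L_0$.
\begin{enumerate}
\item If $\mathcal L_0\cap Z_q\subset\mathcal L+W_q$, there is a chain map $J:T_0\to T$ such that $J-\chi$ is $q$-small.
\item There are chain maps in both directions between $T$ on $M$ and $d$ on $\hat M$ which differ from $\eta$ by local operators.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $J^0u=\chi u+d\chi\wedge hu$. This operator only sees $\Omega$, so it maps forms on $M_0$ to forms on $M$, and $J^0-\chi$ is local. Choose a basis $(\theta_i)$ of $H$ whose first $m$ elements span $\mathcal L_0\cap Z_q$, and let $(\xi_i)$ be the dual basis. By \eqref{homot},
\[
TJ^0u=\chi\,du+d\chi\wedge(u-dhu)=J^0T_0u+\sum_i\la u,\ell_{\xi_i}\ra\alpha_{\theta_i}.
\]
For $i\leq m$ we have $\theta_i\in\mathcal L+W_q$. For $i>m$ we have $\xi_i\in(\mathcal L_0\cap Z_q)^\perp=\mathcal L_0^\perp+A_{q'}$. Now $T=d$ and $T_0^*=\delta$ on forms supported in $\Omega$. So the definition of the type and Lemma \ref{prim} give
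\[
\alpha_{\theta_i}=T\gamma_i,\quad\gamma_i\in L^q\cap L^2\quad(i\leq m),\qquad\ell_{\xi_i}=T_0^*\beta_i,\quad\beta_i\in L^{q'}\cap L^2\quad(i>m).
\]
The required chain map is
\[
J_k=J^0-\sum_{i\leq m}\la\cdot,\ell_{\xi_i}\ra\gamma_i,\qquad J_{k+1}=J^0+\sum_{i>m}\la\cdot,\beta_i\ra\alpha_{\theta_i}.
\]

(2) The kernel of $e=\eta h_0$ is compactly supported in $(K\cup N)^2$, so $e$ acts between $M$ and $\hat M$ in either direction. Let $T_1$ be the operator on the source and $T_2$ the operator on the target. Put $J_k=eT_1+de$ and $J_{k+1}=T_2e+ed$. Since $T_2d=0$ and $dT_1=0$, we have $T_2J_k=T_2eT_1=J_{k+1}T_1$. Up to smoothing operators, both components equal $de+ed=\eta(1-S)+d\eta\wedge h_0$, which differs from $\eta$ by a local operator.
\end{proof}

\begin{prop}\label{equiv}
Let $T$ on $M$ and $T_0$ on $M_0$ be admissible, and assume that their types satisfy \eqref{cond} for $q=p$ and $q=p'$. Then $D$ satisfies $(H_p)$ if and only if $D_0$ does.
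\end{prop}

\begin{proof}
Let $q\in\{p,p'\}$. Lemma \ref{maps} gives a chain map $J:T'\to T$ with $J-U$ $q$-small. Exchanging $M$ and $M_0$ in part (1) and using the exponent $q'$, it also gives a chain map $I:T\to T'$ with $I-U^*$ $q'$-small. By Proposition \ref{transfer}, $(H_p)$ passes from $D_0$ to $D$. The hypothesis is symmetric, so the converse holds as well.
\end{proof}

Theorem \ref{main} is the case $T=d$, $T_0=d$.

\begin{proof}[Proof of Theorem \ref{nonpar}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are Proposition \ref{nec}. Assume (3). By the same proposition, $L_0$ also satisfies \eqref{star}. By Theorem \ref{main} and symmetry, it is enough to show that $L_0\cap Z_q\subset L+W_q$ for $q\in\{p,p'\}$.

Let $\theta\in L_0\cap Z_q$. By \eqref{star} and non-parabolicity,
\[
Z_q=A_{q'}^\perp\subset(L^\perp\cap A_2)^\perp=L+W_2 .
\]
So $\theta=\theta_1+\theta_2$ with $\theta_1\in L$ and $\theta_2\in W_2$. If $L_0\subset L$, there is nothing to prove. If $L\subset L_0$, then $\theta_2\in L_0\cap W_2\subset W_q$. Finally, suppose that $W_2=W_p$ and $A_2=A_p$. For $q=p$, we have $\theta_2\in W_p$. For $q=p'$, we have $Z_{p'}=A_2^\perp=W_2$, so that $\theta\in L_0\cap W_2\subset W_{p'}$.
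\end{proof}

\subsection{The general case}\label{general}

The idea is to produce on $M_0$ an admissible operator of type $L$. Choose subspaces $Y$ and $\Xi$ such that
\[
L=(L\cap L_0)\oplus Y,\qquad L^\perp=(L^\perp\cap L_0^\perp)\oplus\Xi .
\]
For $\xi\in\Xi$, choose a cycle $\ell'_\xi$ in $(-1,0)\times\Sigma$ representing $\xi$ and depending linearly on it. Let $\chi_0$ be a non-decreasing smooth function of $r$, equal to $0$ near $r=-2$ and to $1$ near $[-1,1)$, and extended by $0$ to the rest of $K_0$. We define
\[
\mathcal V=\text{the complex span of }\{\ell'_\xi:\xi\in\Xi\}\cup\{d\chi_0\wedge\theta:\theta\in Y\}.
\]
The operator $\iota^*R_0(z)\iota$ is invertible for $z\notin\R$, because $\operatorname{Im}\big(z\la R_0(z)v,v\ra\big)=\operatorname{Im}z\,\|R_0(z)v\|_2^2$. Let $\pi=1-\iota\iota^*$ be the orthogonal projector onto $\mathcal V^\perp$.

\begin{lem}\label{compress}
The operator $\tilde T=\pi d\pi$ on $M_0$ is admissible and of type $L$.
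\end{lem}

\begin{proof}
The forms of degree $k$ in $\mathcal V$ are coclosed and those of degree $k+1$ are closed. So $\tilde Td=0$ and $d\tilde T=0$, and $\tilde T$ is admissible.

Let $\theta=\theta_1+\theta_2\in L$, with $\theta_1\in L\cap L_0$ and $\theta_2\in Y$. Take a closed form $w$ on $K_0\cup N$ of class $\theta_1$. Adding an exact form, we may assume that $w=\theta_1$ for $r\geq-1$. Put $\gamma=(\chi-1)(w+\chi_0\theta_2)$. For $\xi\in\Xi$ we have $\la\gamma,\ell'_\xi\ra=-\xi(\theta)=0$, so $\pi\gamma=\gamma$. Moreover $d\gamma=\alpha_\theta-d\chi_0\wedge\theta_2$, and $\alpha_\theta\perp\mathcal V$ by disjointness of supports. Hence $\tilde T\gamma=\alpha_\theta$.

Let $\ell$ be a cycle in $N$ representing $\xi=\xi_1+\xi_2\in L^\perp$, with $\xi_1\in L^\perp\cap L_0^\perp$ and $\xi_2\in\Xi$. Then $\ell-\ell'_{\xi_2}$ represents $\xi_1\in L_0^\perp$. By Poincar\'e duality it equals $\delta\beta$ with $\beta\in C_c^\infty(K_0\cup N)$. For $\theta\in Y$,
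\[
\la d\chi_0\wedge\theta,\beta\ra=\la\chi_0\theta,\delta\beta\ra=\xi_1(\theta)=0 .
\]
So $\pi\beta=\beta$, and $\tilde T^*\beta=\pi(\ell-\ell'_{\xi_2})=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{compress} and Proposition \ref{equiv}, $M$ satisfies $(R^k_p)$ if and only if $\pi D_0\pi$ satisfies $(H_p)$. For $f\in L^2$, the form $u=(R_0(z)-\Theta(z))f$ satisfies $\iota^*u=0$ and $\pi(1+zD_0)u=\pi f$. This gives the Krein-type formula
\[
(1+z\pi D_0\pi)^{-1}=\iota\iota^*+R_0(z)-\Theta(z).
\]
Since $R_0$ is weakly BV on $L^p$, Lemma \ref{char} shows that $M$ satisfies $(R^k_p)$ if and only if $\Theta$ is weakly BV on $L^p$.

It remains to see that the region $|z|\leq1$ plays no role. There, for small $\varepsilon$, the map $R_0(z)\iota$ and its derivative $-R_0(z)^2D_0\iota$ are bounded in $L^p\cap L^{p'}$. The matrix $(\iota^*R_0(z)\iota)^{-1}$ is bounded too, being continuous and tending to the identity as $z\to0$. So $\Theta$ is bounded and Lipschitz along rays for $|z|\leq1$, in the operator norm of $L^p$. The weak BV property thus reduces to \eqref{theta}.
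\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{sum}]
Take for $M_0$ the disjoint union of the summands, and for $K_0$ a union of balls. Then $\Sigma$ is a union of $(n-1)$-spheres, so $H=0$ and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
We enlarge $K$ and $K_0$ so that they meet each component of $M$ and of $M_0$ in a non-empty connected set, and so that $\Omega$ has no bounded component. Then $L$ and $L_0$ are spanned by the indicator functions of the components. In case (1), $L=L_0$ and we are done.

In case (2), fix a component of $M_0$. Take a smooth function $\ell\geq0$ of integral $1$, supported in this component and in the interior of $K_0$. We begin as in \cite[Section 2]{De}. By $p$-hyperbolicity, the density of $C_c^\infty$ in $W^{1,p}$, and $(R^0_p)$, we have, uniformly in $\kappa>0$,
\[
|\la(\kappa^2+\Delta)^{-1/2}f,\ell\ra|\leq C\|d(\kappa^2+\Delta)^{-1/2}f\|_p\leq C\|f\|_p .
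\]
Put $u_\kappa=(\kappa^2+\Delta)^{-1}\ell\geq0$. By duality and monotone convergence, $v=\frac2\pi\int_0^\infty u_\kappa\,d\kappa$ belongs to $L^{p'}$.

By the maximum principle on an exhaustion, the supremum of $u_\kappa$ is attained on the support of $\ell$. If $O$ is a relatively compact neighbourhood of this support, local elliptic estimates give $\|u_\kappa\|_\infty\leq C(1+\|u_\kappa\|_{L^1(O)})$ for $\kappa\leq1$. Also $\|u_\kappa\|_\infty\leq\kappa^{-2}\|\ell\|_\infty$. Integrating in $\kappa$, we find that $v$ is bounded. Hence $v\in L^{p'}\cap L^p$ and $\Delta^{1/2}v=\ell$.

The closed form $\beta=d\Delta^{-1/2}v$ thus lies in $L^p\cap L^{p'}$ and satisfies $\delta\beta=\ell$. In particular it is smooth, and coclosed on $\Omega$. Its flux is $-1$ on the indicator of the chosen component and $0$ on the others. As the component was arbitrary,
\[
L_0^\perp+(A_p\cap A_{p'})=H^*,
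\]
and so $L_0\cap Z_q=0$ for $q\in\{p,p'\}$. If $M$ is connected, then $L\subset L_0$ and \eqref{cond} holds.

Suppose instead that all the ends are non-parabolic; under a Sobolev inequality this is proved in \cite{CSZ}. Each component of $\Omega$ then carries a coclosed $L^2$ form of non-zero total flux \cite{GT}. Together with flows along paths joining its boundary components, this gives $A_2=H^*$. By Proposition \ref{nec} on $M_0$, we get $L_0^\perp\subset A_p\cap A_{p'}$. Hence $A_p\cap A_{p'}=H^*$, so $Z_q=0$ and \eqref{cond} holds again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prod}]
Take $M_0=\R^m\times F$ and $\Omega=\{|x|>R\}\times F$, and put $W=\sigma\wedge H^{k-m+1}(F)$, so that $H=H^k(F)\oplus W$. For $\phi$ harmonic on $F$, the form $\sigma\wedge\phi$ is closed and the form $|x|^{1-m}d|x|\wedge\phi$ is coclosed. Both have size $|x|^{1-m}$, so they lie in $L^q(\Omega)$ for all $q>\frac m{m-1}$, and in particular for $q\geq2$. The classes of the former fill $W$, and the fluxes of the latter pair non-degenerately with $H^k(F)$. Since $W_2\subset A_2^\perp$, counting dimensions gives
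\[
W_q=W,\qquad A_q=W^\perp\qquad\text{for all }q>\tfrac m{m-1}.
\]
So Theorem \ref{nonpar} applies, and \eqref{star} holds whenever $p<m$.

Let $p\geq m$. Let $w$ be a closed form with non-zero class $\sigma\wedge\phi\in W$, or a coclosed form with non-zero flux in $W^\perp$. On $\{|x|=\rho\}$, pair $w$ with the bounded form $\rho^{m-1}\sigma\wedge\phi$ in the first case, and with $d|x|\wedge\phi$ for a suitable harmonic $k$-form $\phi$ on $F$ in the second. The result is non-zero and independent of $\rho$, so $\int_{|x|=\rho}|w|\geq c>0$. By H\"older's inequality,
\[
\int_{|x|=\rho}|w|^{p'}\geq c'\rho^{-(m-1)(p'-1)}\geq c''\rho^{-1},
\]
and $w\notin L^{p'}$. Hence $W_{p'}=0$ and $A_{p'}=0$. Now \eqref{star} reads $L\cap W=0$ and $L^\perp\cap W^\perp=0$, that is, $H=L\oplus W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyl}]
We apply Theorem \ref{crit} to $M\sqcup M$ and $M_0=\R\times F$. Identify $H^k(F)$ and its dual with the harmonic $k$-forms on $F$, and let $L_1\subset H^k(F)$ consist of the classes which extend to $M$. Then $L=L_1\times L_1$ and $L_0$ is the diagonal. We can take $Y=L_1\times0$ and $\Xi=L_1^\perp\times0$.

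Let $(\phi_j)$ be an orthonormal basis adapted to $L_1\oplus L_1^\perp$. We can choose $\mathcal V$ to be spanned by the forms $v_j=\rho_j(x)\,dx\wedge\phi_j$ for $\phi_j\in L_1$, and $v_j=\rho_j(x)\phi_j$ for $\phi_j\in L_1^\perp$, where the $\rho_j\geq0$ are bump functions. The subspaces $\{a(x)\phi_j+b(x)\,dx\wedge\phi_j\}$ are mutually orthogonal and reduce $D_0$, which acts on them by $(a,b)\mapsto(-b',a')$. Therefore
\[
\Theta(z)=\sum_j\frac{\la\,\cdot\,,R_0(\bar z)v_j\ra}{\la R_0(z)v_j,v_j\ra}\,R_0(z)v_j .
\]
Write $z^2=-\tau^2$ with $\operatorname{Re}\tau>0$. On these subspaces, $R_0(z)$ is $1-zD_0$ composed with convolution by $(2\tau)^{-1}e^{-|x|/\tau}$. For $z\in\Gamma_{\pi/4}$ with $|z|\geq\frac12$, we get
\[
|R_0(z)v_j|\leq C|z|^{-1}e^{-c|x|/|z|},\qquad|\la R_0(z)v_j,v_j\ra|\geq c|z|^{-1}.
\]
The second bound holds because this quantity never vanishes and is equivalent to $(\int\rho_j)^2/2\tau$ as $z\to\infty$.

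The kernel of $\Theta(z)$ is thus bounded by $C|z|^{-1}e^{-c(|x|+|y|)/|z|}$, and it is holomorphic in $z$. By Cauchy's estimates on a smaller sector, the kernel of $\partial_t\Theta(t\omega)$ is bounded by $Ct^{-2}e^{-c(|x|+|y|)/t}$ for $t\geq1$. The integral of this bound over $t\geq1$ is at most $C(1+|x|+|y|)^{-1}$, and \eqref{theta} follows from Hilbert's inequality.
\end{proof}

\end{document}
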